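\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathscr E}
\newcommand{\gW}{\gamma_{\mathsf W}}
\newcommand{\gH}{\gamma_{\mathsf H}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Stable Harnack estimates for nonlocal $p$-parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove intrinsic Harnack estimates for parabolic equations of fractional
$p$-Laplace type with measurable, time-dependent kernels. They hold for every
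$p>2N/(N+s)$, and their constants stay bounded as $s\to1$ and as $p\to2$.
For super-solutions we obtain a weak Harnack estimate with the optimal
integrability exponent. For solutions in the whole space, the supremum and the
infimum can be taken over the same cylinder. For $p\le 2N/(N+s)$ we show that
the intrinsic Harnack inequality is false.
\end{abstract}

\maketitle

\section{Introduction}

Nonnegative solutions of
\[
\partial_tu-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0
\]
satisfy a Harnack inequality once time is measured in the unit $u^{2-p}\rho^p$.
DiBenedetto \cite{DB88} discovered this for $p>2$. DiBenedetto, Gianazza and
Vespri \cite{DGV08,DGV12} proved it for measurable coefficients, in the optimal
range $p>2N/(N+1)$. For super-solutions and $p>2$, Kuusi \cite{Ku} bounded the
mass on a time slice by the infimum at a later time. The nonlocal versions known
to us draw positivity from long jumps, and these disappear in the local limit.
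Here we give nonlocal estimates whose constants survive that limit.

\subsection{The $(s,p)$-parabolic equation}
With $\Phi(\xi)=|\xi|^{p-2}\xi$, we consider
\begin{equation}\label{eq}
\partial_tu+\mathscr Lu=0,\qquad
\mathscr Lu(x,t)=2\,{\rm p.v.}\!\int_{\rn}K(x,y,t)\,\Phi(u(x,t)-u(y,t))\,dy .
\end{equation}
The kernel is measurable. For some $\Lambda\ge3$ we assume
\begin{gather}
\frac{1-s}{\Lambda|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le
\frac{\Lambda(1-s)}{|x-y|^{N+sp}},\label{K}\\
\frac1\Lambda\le s<1,\qquad p\le\Lambda,\qquad
\lambda:=N(p-2)+sp\ge\frac1\Lambda .\label{par}
\end{gather}
Note that $\lambda>0$ means $p>2N/(N+s)$. A constant depending only on $N$ and
$\Lambda$ is uniform as $s\to1$ and as $p\to2$. For $f\ge0$ and an interval $I$ put
\begin{equation}\label{R}
\R[f;B_\rho(x_o)\times I]:=\int_I\int_{\rn}
\frac{f^{p-1}(x,t)}{(\rho+|x-x_o|)^{N+sp}}\,dx\,dt .
\end{equation}

For $p>2$, Liao \cite{L} proved an intrinsic Harnack inequality, and bounded
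$u(x_o,t_o)$ from above and below by integrals \eqref{R} over two different time
intervals. He left aside the limits $s\to1$ and $p\to2$, and posed the weak
Harnack estimate as an open problem. Prasad \cite{P} obtained an elliptic type
Harnack inequality for $p>2$ by comparison. Savchenko, Skrypnik and Yevgenieva
\cite{SSY1,SSY2} treated doubly nonlinear equations. For \eqref{eq} their results
cover $p>2$ and $p_1<p<2$, where $sp_1(p_1-1)=N(2-p_1)$, and include a weak
Harnack estimate for the integral \eqref{R}. The closest work is that of
Cassanello, De Filippis and Stanko \cite{CDS}, also on doubly nonlinear
equations. They removed the time gap, matched the two time intervals, and reached
the range $\lambda>0$. For $p\le p_1$ they need a kernel independent of time and
a solution that is nonnegative in all of $\rn$. The constants in these works
depend on $s$ and $p$. For the linear theory see \cite{FK,KW,LW}.

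\begin{theorem}[Weak Harnack estimates]\label{T1}
Assume \eqref{K}--\eqref{par}. There are $\kappa\in(0,\frac1{16}]$ and $\gW>1$,
depending only on $N$ and $\Lambda$, with the following property. Given
$k,\rho>0$, set
\[
\theta=\kappa k^{2-p}\rho^{sp},\qquad I=[t_o-4\theta,t_o],\qquad
Q=B_\rho(x_o)\times I .
\]
Let $u$ be a super-solution in $B_{10\rho}(x_o)\times I$, nonnegative there,
such that
\begin{equation}\label{H}
\inf_{B_\rho(x_o)}u(\cdot,t_o)+(1-s)\R[u_-;Q]\le k/\gW .
\end{equation}
Then
\begin{equation}\label{W1}
\sup_{t\in[t_o-4\theta,\,t_o-\theta]}\fint_{B_{2\rho}(x_o)}u(x,t)\,dx
+(1-s)\R[u_+;Q]\le\gW k .
\end{equation}
Moreover, with $Q^-=B_\rho(x_o)\times[t_o-4\theta,t_o-\theta]$ and
$p_*=p-1+sp/N$,
\begin{equation}\label{W2}
|\{u>Mk\}\cap Q^-|\le\gW M^{-p_*}|Q^-|\qquad\text{for all }M>0 .
\end{equation}
\end{theorem}

\begin{theorem}[Harnack and representation estimates]\label{T2}
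In the setting of Theorem~\ref{T1}, let $u$ be a continuous solution. There is
$\gH>1$, depending only on $N$ and $\Lambda$, such that the following hold.
\begin{itemize}
\item[(i)] $u\le\gH k$ in $B_\rho(x_o)\times[t_o-3\theta,t_o-\theta]$.
\item[(ii)] $u\le\Gamma k$ in $B_\rho(x_o)\times[t_o-3\theta,t_o]$, where
$\Gamma=\gH(1-s)^{-1}$ if $p\ge2$ and $\Gamma=\gH(1-s)^{-2}$ if $p<2$.
If $p\le2-\eps$, one can also take $\Gamma=\Gamma(N,\Lambda,\eps)$.
\item[(iii)] If $k=2\gW u(x_o,t_o)$, then
\[
\frac{1-s}{\gH}\,\R[u_+;Q]\le u(x_o,t_o)\le\gH\,\R[u_+;Q].
\]
\end{itemize}
\end{theorem}

Both theorems use only the past of $t_o$. Since the level $k$ is free, they
also yield the two-sided inequality of \cite{L}, now with stable constants.

\begin{corollary}\label{C}
Assume \eqref{K}--\eqref{par}. For $u_o,\rho>0$ set $\sigma=(4\gW\gH)^{-1}$,
\[
\theta_-=\kappa(2\gW u_o)^{2-p}\rho^{sp},\quad\theta_+=\sigma^{2-p}\theta_-,\quad
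I^*=[t_o-4\max\{\theta_-,\theta_+\},\,t_o+\theta_+].
\]
Let $u$ be a continuous solution in $B_{10\rho}(x_o)\times I^*$, nonnegative
there, with $u(x_o,t_o)=u_o$ and $(1-s)\R[u_-;B_\rho(x_o)\times I^*]\le\sigma u_o$.
Then
\[
\sigma\sup_{B_\rho(x_o)}u(\cdot,t_o-\theta_-)\le u_o\le
\sigma^{-1}\inf_{B_\rho(x_o)}u(\cdot,t_o+\theta_+).
\]
\end{corollary}

For local solutions, Theorem~\ref{T2}(ii) cannot be extended beyond $t_o$
\cite{LW,CDS}. Liao and Weidner \cite{LW} showed that this restriction disappears
for linear equations in the whole space. We prove the nonlinear counterpart.

\begin{theorem}[Time-insensitive estimate]\label{T3}
Assume \eqref{K}--\eqref{par} and $p\ne2$. Let $u\ge0$ be a continuous solution
in $\rn\times(0,T)$. There are $c,C>0$, depending only on $N,s,p,\Lambda$, such
that whenever $u_o=u(x_o,t_o)>0$ and $\rho^{sp}=c\,t_ou_o^{p-2}$,
\[
C^{-1}u_o\le u\le Cu_o\qquad\text{in }
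B_\rho(x_o)\times\big([\tfrac12t_o,2t_o]\cap(0,T)\big).
\]
\end{theorem}

Finally, the range of $p$ cannot be enlarged, even for the model equation.

\begin{theorem}[Sharpness of the range]\label{T4}
Let $1<p\le2N/(N+s)$ and $K=|x-y|^{-N-sp}$. There is a bounded continuous
solution $u\ge0$ in $\rn\times(0,\infty)$ for which no constants $a,b,\sigma>0$
satisfy
\begin{equation}\label{false}
\inf_{B_\rho(x_o)}u(\cdot,t_o+b\,u_o^{2-p}\rho^{sp})\ge\sigma u_o
\end{equation}
for all $x_o,t_o,\rho$ with $u_o=u(x_o,t_o)>0$ and $u_o^{2-p}\rho^{sp}\le at_o$.
\end{theorem}

\begin{remark}
To our knowledge, the uniformity in $s$ and $p$ is new, as are the slice estimate
in \eqref{W1}, the estimate \eqref{W2}, and Theorems~\ref{T3} and~\ref{T4}.
For time-dependent kernels and locally nonnegative solutions, Theorem~\ref{T2}
is new even for fixed $s$ when $2N/(N+s)<p\le p_1$, a range left open in
\cite{SSY2}.
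\end{remark}

\begin{remark}
The exponent in \eqref{W2} and the factors in Theorem~\ref{T2}(iii) are optimal;
see Remarks~\ref{opt1} and~\ref{opt2}. We do not claim that the powers of $1-s$
in $\Gamma$ are optimal. Some loss is expected, since for $p\ge2$ the local
equation needs a waiting time. As in \cite{L}, continuity is used only
qualitatively; see \cite{Lmod} for its proof. We do not treat doubly nonlinear
equations.
\end{remark}

\subsection{Method of proof}
In \cite{L}, Harnack's inequality is proved without a weak Harnack estimate. We
prove that estimate first, and in the form of Kuusi.

$\bullet$ \emph{From mass to measure.} A super-solution lies above the solution
of a Dirichlet problem with unit mass. By truncation estimates in the style of
\cite{BG}, this mass can neither escape quickly nor stay concentrated. Comparison
is also used in \cite{P,CDS}.

$\bullet$ \emph{From measure to pointwise positivity.} We use a logarithmic
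estimate, as in \cite{DKP}, and the Poincar\'e inequality of \cite{BBM,Po}, both
stable as $s\to1$. Away from $p=2$ we add the change of time variable of
\cite{DGV08,DGV12}.

$\bullet$ \emph{Tails.} A negative tail is removed by modifying the kernel and
adding a function of time. A positive tail is handled by the moving levels of
\cite{KW}. In particular, Lemma~\ref{DG}(c) is a stable form of
\cite[Lemma~3.2]{CDS}.

$\bullet$ \emph{From a point value to mass.} We run a Krylov--Safonov type
selection of points, as do \cite{DGV08,L}, but along cylinders of constant mass.
Their heights are summable exactly when $\lambda>0$.

\subsection{Definitions and notation}
Put
\[
\E(u,\varphi)=\iint_{\rn\times\rn}K\,\Phi(u(x)-u(y))(\varphi(x)-\varphi(y))\,dx\,dy .
\]
Let $B$ be open and $I$ a compact interval. A measurable function $u$ on
$\rn\times I$ is a \emph{super-solution} in $B\times I$ if
$u\in C(I;L^2_{\rm loc}(B))\cap L^p(I;W^{s,p}_{\rm loc}(B))$,
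$\R[|u|;B_1\times I]<\infty$, and
\[
\int u\varphi\,dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int u\,\partial_t\varphi\,dx\,dt
+\int_{t_1}^{t_2}\E(u,\varphi)\,dt\ge0
\]
for all $[t_1,t_2]\subset I$ and all nonnegative
$\varphi\in W^{1,2}(I;L^2(\rn))\cap L^p(I;W^{s,p}(\rn))$ vanishing outside a
compact subset of $B$. It is a \emph{sub-solution} if $-u$ is a super-solution,
and a \emph{solution} if it is both. On other intervals we require this on every
compact subinterval. This is the notion of \cite{L}. We call $u$ \emph{globally
nonnegative} if $u\ge0$ in $\rn\times I$. Infima are essential ones.

We write $\gamma$ for large constants depending only on $N$ and $\Lambda$. Note
that \eqref{par} gives $p-1\ge1/\gamma$, and that $p_*=1+\lambda/N$. Set
\[
\D_G(f)=(1-s)\iint_{G\times G}\frac{|f(x)-f(y)|^p}{|x-y|^{N+sp}}\,dx\,dy .
\]
The map $u\mapsto k^{-1}u(x_o+\rho x,t_o+k^{2-p}\rho^{sp}t)$ preserves the class
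\eqref{eq}--\eqref{K} and divides $\R$ by $k$. To apply a statement \emph{at level
$k$ and radius $\rho$} means to apply it after this scaling. We shall also use that
\begin{equation}\label{shift}
\R[f;B_r(y)\times I]\le(3/r)^{N+sp}\R[f;B_1\times I]\qquad\text{if }|y|\le2,\ r\le1 .
\end{equation}

\subsection{Organization}
Sections~\ref{S2} and~\ref{S3} contain the energy estimate and its first
consequences. Section~\ref{S4} is devoted to expansion of positivity. The four
theorems are proved, in order, in Sections~\ref{S5}--\ref{S8}.

\section{Local energy estimates}\label{S2}

Let $u$ be a super-solution in $B\times I$, let $\ell\in W^{1,1}(I)$, and put
$z=u-\ell$. Let $g\ge0$ be bounded and Lipschitz on an interval containing the
range of $z$, and let $G'=g$. Let $\zeta$ be a \emph{cutoff}, that is, a Lipschitz
function with values in $[0,1]$ vanishing outside a compact subset of $B$.
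Testing with $g(z)\zeta^p$ gives
\begin{equation}\label{test}
-\int G(z)\zeta^p dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\E(u,g(z)\zeta^p)\,dt
\le\int_{t_1}^{t_2}\!\!\int\big(\ell'g(z)\zeta^p-G(z)\partial_t\zeta^p\big)\,dx\,dt .
\end{equation}
This is justified by the usual mollification in time; cf.\ \cite{L24,Lmod}. As $g$
is bounded, it suffices that $\ell'$ and the tail are integrable in time.

We need two elementary facts. First, since
$|\zeta(x)-\zeta(y)|\le\min\{1,\|\nabla\zeta\|_\infty|x-y|\}$,
\begin{equation}\label{cut}
W_\zeta(y):=\int_{\rn}K|\zeta(x)-\zeta(y)|^p\,dx\le\gamma\|\nabla\zeta\|_\infty^{sp}.
\end{equation}
Second, for $g_1>g_2\ge0$ and $\zeta_1,\zeta_2\ge0$,
\begin{equation}\label{alg}
g_1\zeta_1^p-g_2\zeta_2^p\ge\tfrac12(g_1-g_2)\zeta_1^p
-\gamma g_2\Big(\frac{g_1}{g_1-g_2}\Big)^{p-1}(\zeta_2-\zeta_1)_+^p .
\end{equation}
This follows from
$\zeta_2^p\le(1+\eps)\zeta_1^p+\gamma\eps^{1-p}(\zeta_2-\zeta_1)_+^p$ with
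$\eps=(g_1-g_2)/(2g_1)$.

\begin{proposition}\label{En}
Suppose that $g$ is nonincreasing, and strictly decreasing where it is positive.
Let $H\ge0$ satisfy
\[
g(b)\Big(\frac{g(a)(b-a)}{g(a)-g(b)}\Big)^{p-1}\le H(b)
\qquad\text{whenever }a<b\text{ and }g(b)>0 .
\]
Set
\[
\mathcal G=\iint_{\{z(x)<z(y)\}}K\,(z(y)-z(x))^{p-1}
\big(g(z(x))-g(z(y))\big)\zeta^p(x)\,dx\,dy .
\]
Then, with space-time integrals taken over $(t_1,t_2)$,
\[
\int_{t_1}^{t_2}\mathcal G\,dt-\int G(z)\zeta^pdx\Big|_{t_1}^{t_2}
\le\gamma\|\nabla\zeta\|_\infty^{sp}\iint_{\{\zeta>0\}}H(z)
+\iint\big(\ell'g(z)\zeta^p-G(z)\partial_t\zeta^p\big).
\]
\end{proposition}

\begin{proof}
By symmetry, $-\E(u,g(z)\zeta^p)$ is twice the integral of
$K(b-a)^{p-1}(g(a)\zeta^p(x)-g(b)\zeta^p(y))$ over the pairs with
$a=z(x)<b=z(y)$. Apply \eqref{alg}. The error term vanishes unless $\zeta(y)>0$
and $g(b)>0$, and it is integrated in $x$ by \eqref{cut}. Now use \eqref{test}.
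\end{proof}

\section{Preparatory tools}\label{S3}

\begin{lemma}\label{Poi}
If $G\subset\rn$ is convex with diameter at most $d$, then
\begin{equation}\label{P}
\iint_{G\times G}|f(x)-f(y)|^p\,dx\,dy\le\gamma d^{N+sp}\D_G(f).
\end{equation}
If $B$ is a ball or $\rn$, and $A=|\{f\ne0\}\cap B|$ is finite and at most
$\frac12|B|$, then
\begin{equation}\label{FK}
\int_B|f|^p\,dx\le\gamma A^{sp/N}\D_B(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<r<d$ and $n=\lceil d/r\rceil\le2d/r$. Divide $[x,y]$ into $n$ equal
segments $[x_i,x_{i+1}]$. The map $(x,y)\mapsto(x_i,x_{i+1})$ has Jacobian $n^{-N}$.
Hence the left side of \eqref{P} is at most
\[
(2d/r)^{N+p}\iint_{G\times G,\ |x-y|\le r}|f(x)-f(y)|^p\,dx\,dy .
\]
Multiply by $r^{p-sp-1}$ and integrate over $(0,d)$ to get \eqref{P}.

Next, choose $r$ with $|B_{r/2}|=2A$. For $\xi\in B$, the convex set
$G_\xi=B\cap B_r(\xi)$ contains a ball of radius $r/2$. So $f$ vanishes on a
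subset of $G_\xi$ of measure at least $A$, and \eqref{P} gives
$A\int_{G_\xi}|f|^p\le\gamma r^{N+sp}\D_{G_\xi}(f)$. Integration over $\xi\in B$
yields $2A^2\int_B|f|^p\le\gamma r^{2N+sp}\D_B(f)$.
\end{proof}

For balls of radius in $[1,2]$, \eqref{FK} clearly holds without restriction on $A$
if $\int_B|f|^p$ is added to $\D_B(f)$.

\begin{lemma}[Removal of the negative tail]\label{Tr}
Let $u$ be a super-solution in $B_{2r}\times I$, nonnegative there. There is
$\ell\in W^{1,1}(I)$ with $0\le\ell\le\gamma(1-s)\R[u_-;B_r\times I]$ such that
$u_++\ell$ is a super-solution in $B_r\times I$ for a symmetric kernel
$\widetilde K$ with $K\le\widetilde K\le2^{p-1}K$.
\end{lemma}

\begin{proof}
Put $\widetilde K=2^{p-1}K$ where $\min\{u(x,t),u(y,t)\}<0$, and $\widetilde K=K$
elsewhere. If $x\in B_r$ and $u(y,t)<0$, then $|y|\ge2r$, so
$|x-y|\ge\frac13(r+|y|)$. For such pairs
\[
K\Phi(u(x)-u(y))\le\widetilde K\Phi(u_+(x)-u_+(y))+2^{p-1}Ku_-^{p-1}(y).
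\]
Thus $\E(u,\varphi)\le\widetilde\E(u_+,\varphi)+\ell'(t)\int\varphi\,dx$ for
$\varphi\ge0$ supported in $B_r$, where
\[
\ell'(t)=\gamma(1-s)\int u_-^{p-1}(y,t)(r+|y|)^{-N-sp}dy .
\]
Let $\ell$ vanish at the left end of $I$.
\end{proof}

In the next lemma and in Section~\ref{S4} we allow $2^\Lambda\Lambda$ in place of
$\Lambda$ in \eqref{K}, so that the results apply to $u_++\ell$.

\begin{lemma}[De Giorgi type lemma]\label{DG}
There are $\delta\in(0,1)$ and $\gamma_o>1$, depending only on $N$ and $\Lambda$,
as follows. Let $u$ be a globally nonnegative super-solution in $B_2\times I$,
where $I=[0,\tau]$ and $0<\tau\le1$. Then $u(\cdot,\tau)\ge\frac12$ in $B_1$ in
each of these cases:
\begin{itemize}
\item[(a)] $|\{u<1\}\cap(B_2\times I)|\le\nu(\tau):=\gamma^{-1}\tau^{1+N\Lambda}$;
\item[(b)] $\tau\le\delta$ and $u(\cdot,0)\ge1$ in $B_2$;
\item[(c)] $\tau\le\delta$ and $(1-s)\R[u;B_1\times I]\ge\gamma_o$.
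\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (b) let $\ell\equiv1$. In (c) let
\[
f(t)=(1-s)\int_{\rn}\frac{(u(y,t)-1)_+^{p-1}}{(1+|y|)^{N+sp}}\,dy,\qquad
\ell(t)=\int_0^tf\Big/\int_0^\tau f,
\]
and note that $\int_0^\tau f\ge2^{1-p}\gamma_o-\gamma$. Define
\[
\ell_n=\ell-\tfrac12+2^{-n-1},\quad w_n=(\ell_n-u)_+\le1,\quad
B^n=B_{1+2^{-n}},\quad Q_n=B^n\times[t_n,\tau].
\]
Here $t_n=\frac\tau2(1-2^{-n})$ in (a), and $t_n=0$ otherwise. Let
$A_n=|\{w_n>0\}\cap Q_n|$.

Take a cutoff $\zeta$ in $B^n$ with $\zeta=1$ on $Q_{n+1}$ and
$|\nabla\zeta|\le2^{n+2}$. In (a), let it vanish at $t_n$, with
$|\partial_t\zeta|\le2^{n+2}/\tau$. In (b) and (c), let it be independent of time;
in these cases $w_n(\cdot,0)=0$ in $B_2$. Apply Proposition~\ref{En} with
$z=u-\ell_n$, $g(z)=z_-$, $G(z)=-\frac12z_-^2$ and $H=1_{\{z<0\}}$.

For $t\ge t_{n+1}$ we have $\mathcal G\ge\gamma^{-1}\D_{B^{n+1}}(w_n)$. In (c), the
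pairs with $w_n(x)>0$ and $u(y)>1$ also give
$\mathcal G\ge\gamma^{-1}f(t)\int w_n\zeta^p\,dx$. So, for large $\gamma_o$, the term
with $\ell'$ is absorbed by $\frac12\mathcal G$. In all cases,
\[
\sup_{[t_{n+1},\tau]}\int_{B^{n+1}}w_n^2\,dx+\int_{t_{n+1}}^\tau\D_{B^{n+1}}(w_n)\,dt
\le\mathsf c\,2^{pn}A_n,
\]
with $\mathsf c=\gamma/\tau$ in (a) and $\mathsf c=\gamma$ otherwise.

Since $w_{n+1}=(w_n-2^{-n-2})_+$, each time slice of $\{w_{n+1}>0\}\cap Q_{n+1}$ has
measure at most $4^{n+2}\mathsf c\,2^{pn}A_n$. Apply \eqref{FK} to $w_{n+1}$, with
the lower order term, and use $w_{n+1}\ge2^{-n-3}$ on $\{w_{n+2}>0\}$. We obtain
\[
A_{n+2}\le\gamma^{n+1}(\mathsf cA_n)^{1+sp/N}.
\]
Hence $A_{2n}\to0$ if $A_0\le\gamma^{-1}\mathsf c^{-1-N/(sp)}$. In (a) this is the
hypothesis. In (b) and (c) it holds for small $\delta$, since $A_0\le|B_2|\delta$.
Thus $u\ge\ell-\frac12$ in $B_1\times(\frac\tau2,\tau)$, and continuity in $L^2$
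gives the claim at $t=\tau$.
\end{proof}

\begin{lemma}\label{It}
Let $Z\ge0$ be bounded on $[a,b]$, let $0<\mu<1$, and suppose that
$Z(r)\le A(r'-r)^{-\beta}(1+Z(r'))^\mu$ whenever $a\le r<r'\le b$. Then $Z(a)$ is
bounded in terms of $A$, $\beta$, $\mu$ and $b-a$.
\end{lemma}

\begin{proof}
The bounded sequence $y_j=\log(1+Z(b-2^{-j}(b-a)))$ satisfies
$y_j\le C(j+1)+\mu y_{j+1}$. Hence $y_0\le C\sum_j(j+1)\mu^j$.
\end{proof}

\section{Expansion of positivity}\label{S4}

\subsection{From mass to measure}
Let $\phi\in L^2(\rn)$ be nonnegative and vanish outside $B_2$, with $\int\phi=1$.
Let $V$ consist of the functions in $W^{s,p}(\rn)$ that vanish outside $B_4$.
Since $p>2N/(N+2s)$, it embeds densely in $L^2(B_4)$. The operators
$\mathscr L\colon V\to V'$ are monotone, hemicontinuous, bounded, coercive and
measurable in $t$. By Lions' theorem \cite[Proposition III.4.1]{Sh}, there is
$v\in C([0,\tau];L^2)\cap L^p(0,\tau;V)$ with $v(\cdot,0)=\phi$ and
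$\partial_tv+\mathscr Lv=0$ in $L^{p'}(0,\tau;V')$.

If $g$ is nondecreasing and Lipschitz, $G'=g$ and $g(0)=G(0)=0$, then
\[
\int G(v)\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\E(v,g(v))\,dt=0,\qquad
\E(v,g(v))\ge0 .
\]
Taking $g(v)=-v_-$ shows that $v\ge0$. Taking $g(v)=\min\{j(v-M)_+,1\}$ with
$j\to\infty$ shows that
\begin{equation}\label{mono}
t\mapsto\int(v(x,t)-M)_+\,dx\quad\text{is nonincreasing for every }M\ge0 .
\end{equation}
In particular $\int v(\cdot,t)\le1$. Since $\int G(\phi)\le\sup g$, we also have
\begin{equation}\label{diss}
\int_0^\tau\E(v,g(v))\,dt\le\sup g .
\end{equation}

We next bound the flux of mass. Let $\vartheta\in(0,1]$, $q=(1+\vartheta)(p-1)$ and
$h,\beta>0$. For $0\le a<b$ and $Y\ge0$, Young's inequality gives
\[
(b-a)^{p-1}Y\le\frac{\beta h^\vartheta(b-a)^p}{(h+b)^{1+\vartheta}}
+\beta^{1-p}h^{p-1-q}(h+b)^qY^p .
\]
With $g(v)=1-(1+v/h)^{-\vartheta}$, the first term on the right is at most
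$\frac\beta\vartheta(b-a)^{p-1}(g(b)-g(a))$. Test the equation with a cutoff
$\zeta(x)$, take $Y=|\zeta(x)-\zeta(y)|$, and use \eqref{diss}. This yields
\begin{equation}\label{flux}
\Big|\int(v(\cdot,t)-\phi)\zeta\,dx\Big|\le\frac\beta\vartheta
+2\beta^{1-p}h^{p-1-q}\int_0^t\!\!\int(h+v)^qW_\zeta .
\end{equation}
Until the end of Section~\ref{S5} we fix
\begin{equation}\label{q}
\vartheta=\frac s{2Np},\qquad\text{so that}\qquad q\le p,\quad p_*-q\ge\frac{sp}{2N}.
\end{equation}

\begin{proposition}\label{Mass}
There are $c_o,\delta_1\in(0,1)$, depending only on $N$ and $\Lambda$, as follows.
If $u$ is a globally nonnegative super-solution in $B_5\times[0,\tau]$ and
$\int_{B_2}u(\cdot,0)\ge1$, then
\[
|\{u(\cdot,t)\ge c_o\}\cap B_4|\ge\gamma^{-1}t^{N/\lambda}
\qquad\text{for }0<t\le\min\{\tau,\delta_1\}.
\]
\end{proposition}

\begin{proof}
Let $\phi$ be $u(\cdot,0)1_{B_2}$ divided by its integral, and let $v$ be as above,
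with the kernel of $u$. The function $\psi=\min\{(v-u)_+,1\}$ is bounded and
vanishes outside $B_4$. Since $\Phi$ is increasing, $\E(v,\psi)\ge\E(u,\psi)$.
Testing the difference of the two weak formulations with $\psi$, after
mollification in time, gives $v\le u$. So it suffices to consider $v$.

By \eqref{diss}, $\int_0^\tau\D_{\rn}(\min\{v,M\})\,dt\le\gamma M$. Apply
\eqref{FK} to $(\min\{v,M\}-M/2)_+$, which is nonzero on a set of measure at most
$2/M$. We get
\begin{equation}\label{weak}
\int_0^\tau|\{v(\cdot,t)>M\}|\,dt\le\gamma M^{-p_*}.
\end{equation}
Hence $\int_0^t\int_{B_4}v^q\le\gamma t^{1-q/p_*}$. Use \eqref{flux} with $h=1$,
$\beta=\vartheta/4$ and a cutoff in $B_4$ equal to $1$ on $B_2$. Since
$W_\zeta\le\gamma$ and $\int W_\zeta\le\gamma$, we find
$\int v(\cdot,t)\ge\frac12$ for $t\le\delta_1$.

On the other hand, \eqref{mono} and \eqref{weak} give
\[
t\int(v(\cdot,t)-M)_+\,dx\le\int_0^t\!\!\int(v-M)_+\le\gamma M^{-\lambda/N}.
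\]
Choose $M=(8\gamma/t)^{N/\lambda}$ and $c_o=\min\{\frac12,(8|B_4|)^{-1}\}$. Then
$\frac12\le\frac18+M|\{v(\cdot,t)\ge c_o\}|+\frac18$.
\end{proof}

\subsection{From measure to pointwise positivity}

\begin{lemma}\label{Shr}
Given $\alpha,a\in(0,1)$, there is $L=L(N,\Lambda,\alpha,a)\ge4$ as follows. Let
$n\in\mathbb N$ satisfy $2n\ge L^{2-p}$. Let $u$ be a globally nonnegative
super-solution in $B_5\times[0,na]$ with $|\{u(\cdot,t)\ge L\}\cap B_4|\ge\alpha$
for all $t$. Then $u(\cdot,ja)\ge\frac12$ in $B_2$ for some $j\in\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{En} with $\ell=0$, a cutoff $\zeta(x)$ equal to $1$ on $B_4$,
and
\[
g(u)=\big((1+u)^{1-p}-(1+L)^{1-p}\big)_+ .
\]
For $0<r<1$ we have $1-r^{p-1}\ge\gamma^{-1}(1-r)$ and
$(1-r)^pr^{1-p}\ge\gamma^{-1}|\log r|^p$. Take for $r$ the ratio of the two values
of $1+\min\{u,L\}$. The first inequality allows $H=\gamma$, and together they give
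\[
\mathcal G\ge\gamma^{-1}\D_{B_4}(f),\qquad f=\log_+\frac{1+L}{1+u}.
\]
The primitive with $G(L)=0$ satisfies
$|G|\le(1+L)^{(2-p)_+}\log(1+L)\le\gamma n\log L$. Therefore
$\int_0^{na}\D_{B_4}(f)\,dt\le\gamma n\log L$.

At each time, $f=0$ on a subset of $B_4$ of measure at least $\alpha$, and
$f\ge\frac12\log L$ where $u<1$. By \eqref{P}, for some $j$,
\[
\big|\{u<1\}\cap\big(B_4\times[(j-1)a,ja]\big)\big|\le\gamma\alpha^{-1}(\log L)^{1-p}.
\]
For large $L$, Lemma~\ref{DG}(a) applies at radius $2$.
\end{proof}

We shall use a change of time. Let $u$ be a globally nonnegative super-solution,
and let $h(t)>0$ be $C^1$ and nonincreasing. Then
$\partial_t(u/h)+h^{p-2}\mathscr L(u/h)\ge0$ weakly. So $u/h$ is a super-solution in
the variable $\tau=\int h^{p-2}dt$, with the same kernel bounds. From now on,
\[
\kappa:=\tfrac1{16}\min\{\delta,\delta_1\}.
\]

\begin{proposition}\label{Exp}
There are $m\ge1$ and $\eta>0$, depending only on $N$ and $\Lambda$, as follows.
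Let $\kappa\le t_o\le4\kappa$, and let $u$ be a globally nonnegative super-solution
in $B_5\times[0,t_o]$ with $\int_{B_2}u(\cdot,0)\ge m$. Then
$u(\cdot,t_o)\ge\eta$ in $B_1$.
\end{proposition}

\begin{proof}
Let $\alpha=\gamma^{-1}(\kappa/2)^{N\Lambda}$. By Proposition~\ref{Mass},
\begin{equation}\label{meas}
|\{u(\cdot,t)\ge c_o\}\cap B_4|\ge\alpha\qquad\text{for }\tfrac12\kappa\le t\le t_o .
\end{equation}
Let $a=\kappa/4$, take $L$ from Lemma~\ref{Shr}, and put $h_o=c_o/L$. Define
$\eps\in(0,1)$ by $h_o^{-\eps}=2$. These numbers depend only on $N$ and $\Lambda$.

\emph{Case $|p-2|\le\eps$.} Here $L^{2-p}\le2$ and $ah_o^{2-p}\le\kappa/2$. Apply
Lemma~\ref{Shr} with $n=1$ at level $h_o$ on $[t_o-ah_o^{2-p},t_o]$. It gives
$u(\cdot,t_o)\ge h_o/2$ in $B_2$.

\emph{Case $p>2+\eps$.} Let $t_1=\delta_1m^{2-p}$. For $t_1\le t\le t_o$, apply
Proposition~\ref{Mass} at the level $(\delta_1/t)^{1/(p-2)}\le m$, where $t$ becomes
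$\delta_1$. We obtain
\[
|\{u(\cdot,t)\ge Lh(t)\}\cap B_4|\ge\alpha,\qquad h(t):=h_o(\delta_1/t)^{1/(p-2)} .
\]
In the variable $\tau$, the interval $[t_1,t_o]$ has length
$h_o^{p-2}\delta_1\log(t_o/t_1)\ge h_o^\Lambda\delta_1\log(\kappa m^\eps/\delta_1)$.
Fix $m$ so that this is at least $a$. Apply Lemma~\ref{Shr} to $u/h$, with $n=1$,
on the last $\tau$-interval of length $a$. It gives
$u(\cdot,t_o)\ge h(t_o)/2\ge h_o/2$ in $B_2$.

\emph{Case $p<2-\eps$.} Let $d=\frac12\min\{\kappa,\delta h_o\}$ and
\[
h(t)=\Big(\frac{2(t_o-t)}\delta\Big)^{\frac1{2-p}}\le h_o,\qquad
\tau=\frac\delta2\log\frac d{t_o-t},\qquad t_o-d\le t<t_o .
\]
By \eqref{meas}, Lemma~\ref{Shr} applies to $u/h$ with $n=\lceil L\rceil$. So there
is $t_*$ with $t_o-t_*\ge de^{-2na/\delta}$ and $u(\cdot,t_*)\ge h(t_*)/2$ in $B_2$.
Since $t_o-t_*\le\delta(h(t_*)/2)^{2-p}$, Lemma~\ref{DG}(b) yields
\[
u(\cdot,t_o)\ge\tfrac14h(t_*)\ge\tfrac14\big(2d\delta^{-1}e^{-2na/\delta}\big)^{1/\eps}
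\qquad\text{in }B_1 .\qedhere
\]
\end{proof}

\section{Proof of the weak Harnack estimates}\label{S5}

By scaling, let $k=\rho=1$ and $(x_o,t_o)=(0,0)$. Thus $I=[-4\kappa,0]$ and
$Q=B_1\times I$. Put $J=[-4\kappa,-\kappa]$. Lemma~\ref{Tr} with $r=5$ gives a
super-solution $U=u_++\ell\ge u_+$ in $B_5\times I$. By \eqref{H},
$\inf_{B_1}U(\cdot,0)\le\gamma/\gW$. Take $\gW$ so large that this is less than
$\min\{\eta,\frac12\}$. Proposition~\ref{Exp} and Lemma~\ref{DG}(c) then force
\begin{equation}\label{U}
\int_{B_2}U(\cdot,t)\,dx<m\quad\text{for }t\in J,\qquad(1-s)\R[U;Q]<\gamma_o .
\end{equation}
This proves \eqref{W1}.

For \eqref{W2}, let $Z(r)=\iint_{B_r\times J}(1+U)^q$. By \eqref{q}, it is finite and
at least $1/\gamma$ for $1\le r\le2$. Let $1\le r<r'\le2$. Take a cutoff $\zeta(x)$ in
$B_{r'}$ with $\zeta=1$ on $B_r$ and $|\nabla\zeta|\le2/(r'-r)$. Use
Proposition~\ref{En} with
\[
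g(U)=(1-U/M)_++(1+U)^{-\vartheta}.
\]
Here $g\le2$ and $g(a)-g(b)\ge\vartheta(b-a)(1+b)^{-1-\vartheta}$, so we may take
$H(b)=\gamma(1+b)^q$. Also $0\le G(U)\le2U$. With \eqref{U} we get
\[
\frac1M\int_J\D_{B_r}(\min\{U,M\})\,dt\le\gamma(r'-r)^{-p}Z(r').
\]
If $M\ge4m/|B_1|$, then \eqref{FK} applies to $(\min\{U,M\}-M/2)_+$ in $B_r$, with
$A\le2m/M$. Hence
\begin{equation}\label{lev}
|\{U>M\}\cap(B_r\times J)|\le\gamma M^{-p_*}(r'-r)^{-p}Z(r').
\end{equation}
For smaller $M$ this is trivial. Integration in $M$ gives
$Z(r)\le\gamma\big((r'-r)^{-p}Z(r')\big)^{q/p_*}$. By Lemma~\ref{It},
$Z(\frac32)\le\gamma$. Now \eqref{lev} with $r=1$ and $r'=\frac32$ proves
\eqref{W2}.\qed

\begin{remark}\label{opt1}
One cannot replace \eqref{W2} by an $L^{p_*}$ bound. Let $v_j$ solve the Dirichlet
problem in $B_{10}$, starting at time $-4\kappa$ with mass $\mu=|B_1|/\gW$
supported in $B_{1/j}$. Then \eqref{H} holds with $k=\rho=1$. Apply
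Proposition~\ref{Exp} at a small radius $r\ge1/j$ and at level $h=\mu/(mr^N)$. It
gives $v_j\ge\eta h$ on a subset of $Q^-$ whose measure is comparable to
$r^{N+\lambda}$, that is, to $h^{-p_*}$. So $\|v_j\|_{L^{p_*}(Q^-)}\to\infty$.
\end{remark}

\section{Proof of the Harnack estimates}\label{S6}

\subsection{Two lemmas for sub-solutions}

\begin{lemma}\label{Alt}
There are $c_1,\delta_2\in(0,1)$, depending only on $N$ and $\Lambda$, as follows.
Let $J=[\tau-\delta_2M^{2-p}r^{sp},\tau]$. Let $u$ be a continuous sub-solution in
$B_{4r}(y)\times J$, with $u\le\frac54M$ there and $u(y,\tau)\ge M>0$. Let $U$ be
a super-solution in the same cylinder, possibly for a kernel as in
Lemma~\ref{Tr}, with $U\ge u_+$ in $\rn\times J$. Then
\[
\R[u_+;B_r(y)\times J]\ge c_1M,\qquad
\int_{B_{2r}(y)}U(\cdot,t_*)\,dx\ge c_1Mr^N\quad\text{for some }t_*\in J .
\]
\end{lemma}

\begin{proof}
We may assume $M=r=1$ and $y=0$. If
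$|\{u>\frac14\}\cap(B_2\times J)|>\nu(\delta_2)$, both claims are clear. Suppose not.
Lemma~\ref{Tr} shows that $\tilde u=(\frac54-u)_++\ell$ is a super-solution in
$B_2\times J$, where $\ell\le\gamma(1-s)\R[u_+;B_1\times J]$. Since
$\{\tilde u<1\}\subset\{u>\frac14\}$, Lemma~\ref{DG}(a) and continuity give
$\frac14+\ell(\tau)\ge\tilde u(0,\tau)\ge\frac12$. Hence
\[
(1-s)\R[u_+;B_1\times J]\ge\gamma_oh,
\]
where $h\in(0,1)$ depends only on $N$ and $\Lambda$, and not on $\delta_2$. Choose
$\delta_2=\delta h\le\delta h^{2-p}$. Lemma~\ref{DG}(c) at level $h$ gives
$U(\cdot,\tau)\ge h/2$ in $B_1$.
\end{proof}

\begin{lemma}\label{Fwd}
Let $p\le2-\eps$, and let $u$ be a continuous sub-solution in $B_1\times[0,\tau]$
with $\tau\le1$. Then, with $C_\eps=C(N,\Lambda,\eps)$,
\[
u(0,\tau)\le C_\eps S,\qquad
S:=1+\sup_{B_{1/2}}u_+(\cdot,0)+(1-s)\R[u_+;B_1\times[0,\tau]].
\]
\end{lemma}

\begin{proof}
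Suppose that $M_0=u(0,\tau)>C_\eps S$. Let $M_j=(\frac54)^jM_0$ and
$r_j=(\frac54)^{-j\eps/(N+sp)}r_0$, where $r_0$ is fixed by $\sum4r_j=\frac12$. For
large $C_\eps$ and all $j$,
\[
M_j\ge4S,\qquad\delta M_j^{2-p}r_j^{sp}\ge\delta M_0^\eps r_0^{sp}\ge1,\qquad
\gamma r_j^{-N-sp}S<\tfrac14M_j .
\]
Start from $(y_0,\tau_0)=(0,\tau)$, and suppose that $u(y_j,\tau_j)\ge M_j$. We
claim that $u>M_{j+1}$ at some point $(y_{j+1},\tau_{j+1})$ of
$B_{4r_j}(y_j)\times[0,\tau_j]$.

Otherwise Lemma~\ref{Tr} gives a super-solution $\tilde u=(\frac54M_j-u)_++\ell$ in
$B_{2r_j}(y_j)\times[0,\tau_j]$, with $\ell<\frac14M_j$ by \eqref{shift}. Since
$\tilde u(\cdot,0)\ge M_j$ in this ball, Lemma~\ref{DG}(b) gives
$\tilde u(y_j,\tau_j)\ge\frac12M_j$. This contradicts $u(y_j,\tau_j)\ge M_j$, and the
claim follows. Thus $u$ is unbounded in $B_{1/2}\times[0,\tau]$, which is impossible.
\end{proof}

\subsection{Selection of points}
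We keep the normalization and the function $U$ of Section~\ref{S5}. Let
$\eps_1=1/(2+2N\Lambda)$, so that $\eps_1\le sp/(2(N+sp))$. We use one of two exponents:
\[
\beta=\frac1N,\qquad\text{or}\qquad\beta=\frac1{N+sp}\ \text{ when }p\ge2-\eps_1 .
\]
In both cases $\beta sp+p-2\ge1/\gamma$. Given a point with $M_0=u(y_0,\tau_0)>0$ and
a radius $r_0$, put
\begin{gather*}
M_j=(\tfrac54)^jM_0,\qquad r_j=(\tfrac54)^{-\beta j}r_0,\qquad
h_j=\delta_2M_j^{2-p}r_j^{sp},\\
Q_j=B_{4r_j}(y_j)\times[\tau_j-h_j,\tau_j].
\end{gather*}
If $u>M_{j+1}$ at some point of $Q_j$, call that point $(y_{j+1},\tau_{j+1})$ and
continue. Otherwise stop.

Both $r_j$ and $h_j$ decay geometrically. So all $Q_j$ lie in
$Q_*=B_{\gamma_1r_0}(y_0)\times[\tau_0-\gamma_1h_0,\tau_0]$, with
$\gamma_1=\gamma_1(N,\Lambda)\ge4$. If $Q_*\subset B_2\times I$, where $u$ is bounded,
the procedure stops at some $j$. Then Lemma~\ref{Alt} and \eqref{shift} give
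\begin{equation}\label{stop}
\int_{B_2}U(\cdot,t_*)\,dx\ge c_1M_jr_j^N,\qquad M_jr_j^{N+sp}\le\gamma\R[u_+;Q],
\end{equation}
for some $t_*\in[\tau_0-\gamma_1h_0,\tau_0]$.

\subsection{Proof of Theorem~\ref{T2}}
Let $(y_0,\tau_0)\in B_{3/2}\times[-3\kappa,-\kappa]$. Take $\beta=1/N$ and
$r_0^N=m/(c_1M_0)$. Then $h_0\le\gamma M_0^{-\lambda/N}$. If $M_0$ exceeds a constant
depending on $N$ and $\Lambda$, then $Q_*\subset B_2\times[-4\kappa,-\kappa]$. Since
$c_1M_jr_j^N=m$, \eqref{stop} contradicts \eqref{U}. Therefore
\begin{equation}\label{i}
u\le\gamma\qquad\text{in }B_{3/2}\times[-3\kappa,-\kappa],
\end{equation}
which proves (i). The lower bound for $u(x_o,t_o)$ in (iii) follows from
\eqref{W1}. We prove the remaining claims in two cases.

\emph{The case $p\ge2-\eps_1$.} Let $(y_0,\tau_0)\in B_1\times[-3\kappa,0]$. Take
$\beta=1/(N+sp)$ and $r_0=\gamma^{-1}\min\{1,M_0^{(p-2)/(sp)}\}$, with $\gamma$ so
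large that $Q_*\subset B_2\times I$. Now $M_jr_j^{N+sp}$ does not depend on $j$, so
\eqref{stop} and \eqref{U} yield
\[
M_0\min\big\{1,M_0^{(p-2)(N+sp)/(sp)}\big\}\le\gamma\R[u_+;Q]\le\frac\gamma{1-s}.
\]
If $M_0\ge1$, the left side equals $M_0$ when $p\ge2$, and is at least $M_0^{1/2}$
when $p<2$. This proves (ii) with the stated powers of $1-s$. In (iii) we have
$u(0,0)=1/(2\gW)$, and the choice $(y_0,\tau_0)=(0,0)$ gives $\R[u_+;Q]\ge1/\gamma$.

\emph{The case $p\le2-\eps$.} Apply Lemma~\ref{Fwd} in $B_1(y)\times[-\kappa,t]$, for
$y\in B_1$ and $-\kappa<t\le0$. By \eqref{i}, \eqref{U} and \eqref{shift}, we get
$u\le\gamma C_\eps$ in $B_1\times[-\kappa,0]$. This completes (ii).

It remains to prove the upper bound in (iii) for $p<2-\eps_1$. Start the selection
at $(0,0)$, with $\beta=1/N$ and $r_0=1/\gamma$ so small that
$Q_*\subset B_1\times[-\kappa,0]$. It stops with $M_j\le\gamma C_{\eps_1}$. Hence
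$j\le\gamma$, and \eqref{stop} gives $\R[u_+;Q]\ge1/\gamma$.\qed

\begin{proof}[Proof of Corollary~\ref{C}]
The left inequality is Theorem~\ref{T2}(i) with $k=2\gW u_o$. If the right one
failed, \eqref{H} would hold at time $t_o+\theta_+$ with
$k=2\gW\sigma u_o=u_o/(2\gH)$, for which $\theta=\theta_+$. Theorem~\ref{T2}(i) would
then give $u_o\le u_o/2$.
\end{proof}

\begin{remark}\label{opt2}
Constant solutions show that no factor tending to $0$ with $1-s$ can be inserted
on the right of (iii). The factor $1-s$ on the left is also needed. Let
$K=(1-s)|y|^{-N-sp}$ for $|x|<10$ and $|y|\ge20$, and symmetrically, and let
$K=(1-s)|x-y|^{-N-sp}$ otherwise. For $h,f\ge0$, the function
$u=h(t)+f(t)1_{\{|x|\ge20\}}$ solves \eqref{eq} in $B_{10}$ if
$h'=c(1-s)f^{p-1}$, where $c=2\int_{|y|\ge20}|y|^{-N-sp}dy$. If $h$ rises from $0$ to
$u(0,t_o)$ within $I$, then $u(0,t_o)\le\gamma(1-s)\R[u;B_1\times I]$.
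\end{remark}

\section{Proof of the time-insensitive estimate}\label{S7}

In this section $C$ depends on $N,s,p,\Lambda$. We apply Theorems~\ref{T1}
and~\ref{T2} at a point $(x,t)$ with $4\theta=t/2$, that is, with
$\rho^{sp}=tk^{p-2}/(8\kappa)$. If $k>0$ and $k\ge\gW u(x,t)$, they give
\begin{equation}\label{G1}
\sup_{B_\rho(x)\times[\frac58t,t]}u+\R[u;B_\rho(x)\times[\tfrac12t,t]]\le Ck .
\end{equation}
If $k=2\gW u(x,t)>0$, they also give
\begin{equation}\label{G2}
u(x,t)\le C\R[u;B_\rho(x)\times[\tfrac12t,t]].
\end{equation}
Three applications of \eqref{G1} show that
\begin{equation}\label{G3}
u(x,\tau)\le Cu(x,t)\qquad\text{for }\tfrac14t\le\tau\le t .
\end{equation}

By \eqref{G1}, $u(\cdot,t_o)\le Cu_o$ in a ball of the size required in
Theorem~\ref{T3}. For the lower bound, let $k$ be a small multiple of $u_o$. If
$u(x,t_o)\le k/\gW$ at some $x\in B_\rho(x_o)$, then \eqref{G1} gives $u_o\le Ck$,
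which is false. In view of \eqref{G3}, it remains to prove that
\begin{equation}\label{G4}
u(x,t_2)\le Cu(x,t_1)\qquad\text{for }t_1\le t_2\le2t_1,\ t_2<T .
\end{equation}

\subsection{The degenerate case}
Let $p>2$. By iteration it suffices to treat $t_2\le(1+1/C)t_1$. After scaling at
any level larger than $u(x,t_1)$, we may assume $x=0$, $t_1=1$ and $u(0,1)\le1$. We
must show that $u(0,t)\le C$ for $1\le t\le1+1/C$. Put
\[
w(x)=(1+|x|)^{-N-sp},\qquad Y(t)=\int(1+u(\cdot,t))^{p-1}w\,dx,\qquad
F(t)=\int_{1/2}^tY .
\]
By \eqref{G1}, $F(1)\le C_1$. Let $t^*\in[1,2]$ satisfy $t^*<T$ and
$F(t^*)\le C_1+1$. For $1\le t\le t^*$, \eqref{G2} gives
\[
u(x,t)\le C\max\{1,(1+|x|)/\rho\}^{N+sp},
\]
where $\rho^{sp}$ is comparable to $u^{p-2}(x,t)$. Together with \eqref{G3}, this
implies
\begin{equation}\label{grow}
(1+u)^{p-2}\le C(1+|x|)^\omega\ \text{ in }\rn\times[\tfrac12,t^*],\qquad
\omega=\frac{sp\,(p-2)(N+sp)}{sp+(p-2)(N+sp)}<sp .
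\end{equation}

Let $\zeta=w^{1/p}$ and $\zeta_R=(\zeta-1/R)_+$. We test with $g(u)\zeta_R^p$, where
$g(u)=(1+u)^{p-2}$. This is allowed by \eqref{test} for $-u$, since $u$ is bounded on
the support of $\zeta_R$. For $a=u(y)<b=u(x)$ we have
$g(b)(b-a)\le C(1+b)(g(b)-g(a))$. So \eqref{alg} gives
\[
(b-a)^{p-1}\big(g(b)\zeta_R^p(x)-g(a)\zeta_R^p(y)\big)
\ge-C(1+a)^{p-2}(1+b)^{p-1}|\zeta(x)-\zeta(y)|^p .
\]
Moreover,
\[
\int_{\rn}(1+|y|)^\omega\frac{|\zeta(x)-\zeta(y)|^p}{|x-y|^{N+sp}}\,dy\le Cw(x).
\]
Indeed, where $|x-y|\le\frac12(1+|x|)$ we use
$|\zeta(x)-\zeta(y)|\le C\zeta(x)|x-y|/(1+|x|)$. Elsewhere
$|x-y|^{-N-sp}\le C\min\{w(x),w(y)\}$, so the integrand is at most
$Cw(x)(1+|y|)^\omega w(y)$, which is integrable because $\omega<sp$.

Using \eqref{grow} and letting $R\to\infty$, we obtain $Y(t)\le Y(t')+CF(t^*)$ for
$\frac12\le t'\le t\le t^*$. Choose $t'\le1$ with $Y(t')\le2C_1$. Then $Y\le C_2$ on
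$[1,t^*]$, so $F(t^*)\le C_1+C_2(t^*-1)$. As $F$ is continuous, it follows that
$F(t)\le C_1+1$ whenever $t\le\min\{2,1+1/C_2\}$ and $t<T$. Now \eqref{grow} at $x=0$
proves the claim.

\subsection{The singular case}
Let $p<2$. By scaling let $t_1=1$, and fix $t_2\in(1,2]$. For $R>1$ and $x\in B_R$,
put $d(x)=R-|x|$ and
\[
\psi(x)=\Big(\frac R{d(x)}\Big)^{N+sp}\Big(\frac1R+\int_{1/2}^{t_2}\!\int_{|y|>R/2}
\frac{u^{p-1}}{|y|^{N+sp}}\,dy\,dt\Big).
\]
Since $\psi\ge1/R$, the function
\[
S(t)=\sup_{x\in B_R}\frac{u(x,t_2)}{u(x,t)+\psi(x)}
\]
is bounded on $[\frac34,1]$.

Let $\frac34\le t'<t\le1$ and $x\in B_R$. Take $k=\gW(u(x,t)+\psi(x))$ and $\rho$ as
in \eqref{G1}. Since $\kappa\le\frac1{16}$, we have $t_2-t\le k^{2-p}\rho^{sp}$. So
Lemma~\ref{Fwd} and \eqref{G1} give
\[
u(x,t_2)\le Ck+C\R[u;B_\rho(x)\times[t,t_2]].
\]
We split the last integral into two parts.

If $|y|>R-d(x)/2$, then $|y|>R/2$ and $|x-y|\ge|y|d(x)/(2R)$. These points contribute
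at most $C\psi(x)\le Ck$.

For the other points, $\psi(y)\le C\psi(x)$. Hence, by \eqref{G3},
\[
u(y,\tau)\le Cu(y,t_2)\le CS(t')(u(y,t')+k)\qquad\text{for }t\le\tau\le t_2 .
\]
By \eqref{G3}, \eqref{G1} and the choice of $\rho$,
\[
\int_{\rn}\frac{(u(y,t')+k)^{p-1}}{(\rho+|x-y|)^{N+sp}}\,dy
\le\frac{C\R[u;B_\rho(x)\times[t',t]]}{t-t'}+\frac{Ck^{p-1}}{\rho^{sp}}
\le\frac{Ck}{t-t'} .
\]
Altogether, $S(t)\le C+C(t-t')^{-1}S(t')^{p-1}$. Since $p-1<1$, Lemma~\ref{It}
applied to $r\mapsto S(1-r)$ gives $S(1)\le C$, with $C$ independent of $R$. Finally,
$\psi(x)\to0$ as $R\to\infty$. This proves \eqref{G4} and Theorem~\ref{T3}.\qed

\section{The critical and subcritical range}\label{S8}

We prove Theorem~\ref{T4}. Here $\lambda\le0$ and $p<2$. Let
$\phi\in C_c^\infty(B_2)$ be nonnegative with $\int\phi=1$. The functional
\[
f\mapsto\frac1p\iint\frac{|f(x)-f(y)|^p}{|x-y|^{N+sp}}\,dx\,dy
\]
is convex and lower semicontinuous on $L^2(\rn)$. Let $u$ be its gradient flow
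starting at $\phi$ \cite{Br}. The proofs of \eqref{mono}--\eqref{flux} apply to $u$
unchanged, since they did not use $\lambda>0$. Thus $u$ is a bounded nonnegative
solution with $\int u(\cdot,t)\le1$. Bounded solutions are locally H\"older
continuous for every $p>1$ by \cite{L24}.

Suppose that \eqref{false} holds. Choose $\rho$ with $u_o^{2-p}\rho^{sp}=at_o$. Then
\begin{equation}\label{contra}
1\ge\sigma u_o|B_\rho|=\sigma|B_1|(at_o)^{N/(sp)}u_o^{\lambda/(sp)}
\qquad\text{whenever }u_o=u(x_o,t_o)>0 .
\end{equation}

If $\lambda<0$, the positive values of $u(\cdot,t_o)$ are therefore bounded away from
zero. This function is continuous and integrable, so it vanishes identically. As
$t_o>0$ is arbitrary, this contradicts $u(\cdot,t_o)\to\phi$ in $L^2$.

If $\lambda=0$, then \eqref{contra} forces $u(\cdot,t_o)\equiv0$ for large $t_o$. We
show instead that mass is conserved. This was proved for $sp<1$ by V\'azquez
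\cite{V1}; see also \cite[Theorem~9.1]{V2}. The following argument covers every $s$.

Choose $\vartheta$ with $q=(1+\vartheta)(p-1)<1$. Use \eqref{flux} with
$h=\beta^2r^{-N}$ and the cutoff $\zeta(x/r)$, where $\zeta=1$ on $B_2$ and $r\ge1$.
The corresponding weight $W$ is at most $Cr^{-sp}w(x/r)$, with
$w(z)=(1+|z|)^{-N-sp}$. Put $u_r(z,t)=r^Nu(rz,t)$. Since $\lambda=0$, all powers of $r$
cancel, and
\[
\Big|\int u(x,t)\zeta(x/r)\,dx-1\Big|\le\frac\beta\vartheta+C\beta^{p-1}t
+C_\beta\int_0^t\!\!\int u_r^q\,w\,dz\,d\tau .
\]
For every $\eps>0$, H\"older's inequality gives
\[
\int u_r^q\,w\,dz\le|B_\eps|^{1-q}+C\Big(\int_{|x|>\eps r}u(x,\tau)\,dx\Big)^q .
\]
So the inner integral is bounded and tends to $0$ as $r\to\infty$, for each $\tau$.
Letting $r\to\infty$ and then $\beta\to0$, we obtain $\int u(\cdot,t)\,dx=1$ for all
$t>0$. This contradiction completes the proof.\qed

\end{document}
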